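\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\newtheorem*{claim3}{Claim 3}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Latt\`es pieces of rational maps and the global curve attractor problem}
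\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Postcritically-finite rational maps, curve attractor, Latt\`es maps, extremal length.}
\subjclass[2020]{Primary 37F20, 37F10}

\begin{abstract}
Pilgrim conjectured that iterated pullback under a postcritically-finite rational map with hyperbolic orbifold brings every simple closed curve into one finite set of isotopy classes. We show that the conjecture can fail only if the iterates of the map contain subcoverings of Latt\`es type of unbounded degree. Our theorem contains the known cases of critically fixed maps, polynomials, and maps with four postcritical points. It also settles the conjecture for all bicritical maps of degree at least three, and for non-Latt\`es maps with at most four postcritical points and any number of marked points. When the subcoverings have bounded degree, curves approach the attractor exponentially fast. We show by an example with five postcritical points that this uniform estimate is false in general.
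\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $f\colon\CDach\to\CDach$ be a rational map of degree $d\geq2$. Its \emph{postcritical set} $P_f$ is the union of the forward orbits of its critical values. Throughout this article $f$ is \emph{postcritically-finite}, meaning that $P_f$ is finite, and $P\supset P_f$ is a finite set of \emph{marked points} with $f(P)\subset P$. By a \emph{curve} we mean an isotopy class of simple closed curves in $\CDach\setminus P$ with at least two marked points on each side. We assume $\#P\geq4$, so that curves exist.

\subsection{Global curve attractor problem}
A \emph{pullback} of a curve $\gamma$ under $f^m$ is a curve represented by a component of $f^{-m}(\gamma)$. We say that $(f,P)$ has a \emph{finite global curve attractor} if there is a finite set of curves that contains, for each $\gamma$ and all large $m$, every pullback of $\gamma$ under $f^m$. Pilgrim conjectured that $(f,P_f)$ has such an attractor whenever the orbifold of $f$ is hyperbolic; see \cite{Pil}.

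Hlushchanka proved the conjecture for critically fixed maps \cite[Theorem 3]{Hlu}. Belk, Lanier, Margalit, and Winarski proved it for polynomials \cite{BLMW}, and Wang and Zhang showed that in this case the convergence is exponential \cite{WZ}. After partial results in \cite{BHI,BHL,Smi}, Bartholdi, Dudko, and Pilgrim settled the case $\#P=4$ \cite{BDP}. The conjecture is also known when the associated virtual endomorphism of the mapping class group is contracting \cite{KPS}, and for certain gluings of two polynomials \cite{Wu}. For general maps, Kahn and Park obtained restrictions on the limiting foliations of a hypothetical counterexample \cite{KP}.

\subsection{Latt\`es pieces}
A \emph{holed sphere} is the complement $W\subset\CDach\setminus P$ of finitely many open Jordan discs with disjoint closures, called its \emph{holes}. Each component $W'$ of $f^{-m}(W)$ is again a holed sphere, and $f^m\colon W'\to W$ is a covering.

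\begin{definition*}
The covering $f^m\colon W'\to W$ is a \emph{Latt\`es piece} of $(f,P)$ if $W$ has four holes, called \emph{corners}, with the following property. Exactly four of the boundary circles of $W'$ lying over the corners are mapped with degree one, all the others are mapped with degree two, and each of these four circles bounds a hole of $W'$ that meets $P$.
\end{definition*}

If the holes are collapsed to points, a Latt\`es piece has the branching of a Latt\`es map with signature $(2,2,2,2)$.

Some pieces can be disregarded. An arc $e$ joining two distinct marked points, with no marked point in its interior, is \emph{doubled} if two of its lifts under some iterate of $f$ are isotopic to $e$ relative to $P$. A holed sphere $W$, or a covering of it, \emph{avoids} a set $\sE$ of arcs if each arc of $\sE$ is isotopic into a hole of $W$. We can now state the main result.

\begin{theorem}\label{thm:main}
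Let $\sE$ be a finite, possibly empty, set of doubled arcs. If the Latt\`es pieces of $(f,P)$ that avoid $\sE$ have bounded degree, then $(f,P)$ has a finite global curve attractor.
\end{theorem}

For $\sE=\emptyset$ we also obtain a rate. Let $\ell(\gamma)$ be the square root of the extremal length of $\gamma$ in $\CDach\setminus P$. It is comparable to the intersection number of $\gamma$ with any fixed filling system of curves.

\begin{theorem}\label{thm:decay}
If the Latt\`es pieces of $(f,P)$ have bounded degree, then there are $C>0$ and $\theta<1$ such that
\[\ell(\gamma')\leq C\theta^m\ell(\gamma)+C\]
for every curve $\gamma$, every $m$, and every pullback $\gamma'$ of $\gamma$ under $f^m$.
\end{theorem}

The hypotheses can be checked by elementary topology in many cases.

\begin{cor}\label{cor:classes}
The pair $(f,P)$ has a finite global curve attractor in each of the following cases.
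\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $f$ has exactly two critical points and degree at least three, or is a composition of rational maps of this kind.
\item $\#P_f\leq4$, and $f$ is not a Latt\`es map with signature $(2,2,2,2)$.
\item $f$ is a polynomial.
\item Some abstract graph with vertex set $P$, whose edges are doubled arcs, has at most three components.
\end{enumerate}
In cases {\normalfont(i)--(iii)} the set $P$ is arbitrary, and the estimate of Theorem~\ref{thm:decay} holds.
\end{cor}

The charge graph of a critically fixed map is connected and its edges are doubled \cite[Section 5]{Hlu}. Thus (iv) extends \cite[Theorem 3]{Hlu}. Case (iii) recovers the results on curves in \cite{BLMW,WZ}, and case (ii) was known for $\#P=4$ \cite{BDP,Smi}. To our knowledge (i) is new, and so is (ii) for larger $P$.

\subsection{Failure of uniform decay}
We do not settle Pilgrim's conjecture for maps that have Latt\`es pieces of unbounded degree avoiding the doubled arcs. The next result shows that large pieces do change the dynamics, so that no estimate like Theorem~\ref{thm:decay} can prove the full conjecture.

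\begin{theorem}\label{thm:example}
There are a rational map $f$ of degree $18$ with $\#P_f=5$ and a constant $C$ with the following property. For every $m$ there are arbitrarily long curves $\gamma$ in $\CDach\setminus P_f$ having a pullback $\gamma'$ under $f^m$ with
\[\ell(\gamma')\geq 2^m\ell(\gamma)/C.\]
Nevertheless, $(f,P_f)$ has a finite global curve attractor.
\end{theorem}

In particular, the number four in Corollary~\ref{cor:classes}(ii) is optimal for exponential decay.

\subsection{Connections with earlier work}
Our proof owes most to \cite{BDP}. There a path in the one-dimensional moduli space is cut into cusp excursions, and the rates of consecutive excursions are estimated in pairs. Section~\ref{sec:attractor} is a version of this pairing for multicurves. The same paper outlines a strategy for larger $P$. It predicts that, in the absence of contraction, quadratic differentials concentrate on annuli or on small spheres of degree one or of Latt\`es type. Proposition~\ref{prop:untwisted} proves a statement of this kind.

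For polynomials, a decomposition of slowly decaying curves into spirals was found in \cite{WZ}. Invariant measures built from a hypothetical counterexample appear in \cite{KP}. Our count of poles goes back to \cite{DH}, and the decomposition of degenerating differentials to \cite{HSS}.

\subsection*{Structure of the article}
Section~\ref{sec:background} collects standard facts about lengths and twists. In Section~\ref{sec:pieces} we study Latt\`es pieces and doubled arcs, and deduce Corollary~\ref{cor:classes}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}. In Section~\ref{sec:long} we show that a long curve can resist shortening only through large Dehn twists. Theorems~\ref{thm:main} and~\ref{thm:decay} are proved in Section~\ref{sec:attractor}.

\subsection*{Notation}
We write $i(\cdot,\cdot)$ for the geometric intersection number. A \emph{multicurve} is a set of pairwise disjoint curves; it has at most $\#P-3$ elements. For a multicurve $\Delta$ and $N\in\Z^\Delta$, we write $T^N$ for the product of the $N_\delta$-th powers of the Dehn twists about the curves $\delta\in\Delta$. The letter $C$ denotes constants that depend only on $f$, $P$, and $\sE$.

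\section{Lengths and twists of curves}\label{sec:background}

Consider the Teichm\"uller space of $(\CDach,P)$, with the Teichm\"uller distance and the standard complex structure $\star$ as base point. Let $\ell_X$ be the square root of extremal length on $X$. Then $\ell=\ell_\star$ and $\ell_X\leq e^{\dist(X,Y)}\ell_Y$.

All quadratic differentials on $X$ are meromorphic, with at most simple poles, located in $P$. The \emph{Strebel differential} of $\gamma$ on $X$ is the one of unit area whose regular horizontal trajectories form a single cylinder with core $\gamma$. This cylinder has circumference $\ell_X(\gamma)$ and height $1/\ell_X(\gamma)$, and its core is shortest in its homotopy class \cite{Str}.

Fix a finite filling system $\mathcal M$ of curves. The following three quantities agree up to a factor $C$: the number $\ell(\gamma)$, the number $\max_{\mu\in\mathcal M}i(\mu,\gamma)$, and the flat length of $\gamma$ in any unit area differential on $\star$. This follows from compactness, since all three extend continuously to measured foliations \cite{Ker,DLR}.

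\subsection{Twisting}
For curves $\alpha,\beta$ crossing $\delta$, let $\tw_\delta(\alpha,\beta)$ be the signed intersection number of lifts of $\alpha$ and $\beta$ that cross the annular cover associated with $\delta$ \cite[Section 2.4]{MM}. It is defined up to a bounded error. For a multicurve $\Delta\ni\delta$ and $N\in\Z^\Delta$ we have, with universal constants,
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\tw_\delta(\alpha,\gamma)=\tw_\delta(\alpha,\beta)+\tw_\delta(\beta,\gamma)+O(1)$;
\item\label{T2} $\tw_\delta(\alpha,T^N\beta)=\tw_\delta(\alpha,\beta)+N_\delta+O(1)$;
\item\label{T3} $i(\alpha,\beta)\geq(|\tw_\delta(\alpha,\beta)|-O(1))\,i(\alpha,\delta)\,i(\beta,\delta)$.
\end{enumerate}
These standard facts can be read off from a hyperbolic metric in which $\Delta$ is very short, since all but a bounded amount of the twisting then occurs in the collars.

For each $\delta$ choose $\mu_\delta\in\mathcal M$ that crosses $\delta$ most often. Put $\tau_\delta(\gamma)=\tw_\delta(\mu_\delta,\gamma)$ if $\gamma$ crosses $\delta$, and $\tau_\delta(\gamma)=0$ otherwise. Then \ref{T3} gives the first inequality below, and counting the crossings added by twisting gives the second:
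\begin{align}
(|\tau_\delta(\gamma)|-C)\,\ell(\delta)\,i(\delta,\gamma)&\leq C\ell(\gamma),\label{eq:tw-lower}\\
\ell(T^N\gamma)&\leq C\ell(\gamma)+C\sum_{\delta\in\Delta}|N_\delta|\,\ell(\delta)\,i(\delta,\gamma).\label{eq:tw-upper}
\end{align}

\subsection{Pullbacks}
Let $n_m(\gamma,\gamma')$ be the number of components of $f^{-m}(\gamma)$ isotopic to $\gamma'$, and let $\lambda_m(\gamma,\gamma')\leq n_m(\gamma,\gamma')$ be the sum of the reciprocals of their degrees. If all $N_\delta$ are divisible by $(d^m)!$, then $T^N$ lifts under $f^m$ to the multitwist $T^M$ with
\begin{equation}\label{eq:lift}
M_{\delta'}=\sum_{\delta\in\Delta}\lambda_m(\delta,\delta')N_\delta;
\end{equation}
see \cite{KPS}. Let $\sigma$ be Thurston's pullback map on Teichm\"uller space. It fixes $\star$ and does not increase distances. The Gr\"otzsch inequality gives
\begin{equation}\label{eq:grotzsch}
\lambda_m(\gamma,\gamma')\,\ell_{\sigma^mX}(\gamma')^2\leq\ell_X(\gamma)^2.
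\end{equation}
In particular, pullback under $f^m$ multiplies $\ell$ by at most $d^{m/2}$. It multiplies intersection numbers by at most $d^m$.

Suppose that $f$ does not have signature $(2,2,2,2)$. Then the derivative of some iterate of $\sigma$ has norm less than one at every point \cite{DH,BCT}. This iterate shortens the initial unit segment of any geodesic from $\star$ by a definite amount. Hence there is $c>0$, fixed from now on, with
\begin{equation}\label{eq:front}
\dist(\star,\sigma^mX)\leq\dist(\star,X)-cm+C\quad\text{whenever }\dist(\star,X)\geq cm.
\end{equation}
Apply \eqref{eq:grotzsch} and \eqref{eq:front} to the point $X$ at distance $cm$ along the Teichm\"uller ray that pinches $\gamma$. We obtain
\begin{equation}\label{eq:product}
\lambda_m(\gamma,\gamma')\,\ell(\gamma')^2\leq Ce^{-2cm}\ell(\gamma)^2.
\end{equation}

\section{Latt\`es pieces and doubled arcs}\label{sec:pieces}

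A \emph{labeling} of a holed sphere assigns a positive integer $k$ to each hole so that $\sum(2-k)=4$. One should think of cone angles $k\pi$. A labeling of $W$ lifts to each component $W'$ of $f^{-m}(W)$: we multiply labels by the degrees of the boundary circles. By the Riemann--Hurwitz formula the result is again a labeling.

There are always at least four holes with label $1$. If there are exactly four, all other labels equal $2$. We call a labeled holed sphere \emph{admissible} if every hole with label $1$ meets $P$. Thus the Latt\`es pieces are the labeled coverings $W'\to W$ in which $W'$ is admissible and both surfaces have exactly four holes with label $1$. In a Latt\`es piece every boundary circle is mapped with degree at most two.

\begin{lemma}\label{lem:degree}
Let $f^m\colon W'\to W$ be a labeled covering with $W'$ admissible. Then $f^j(W')$ is admissible for $0\leq j\leq m$. Moreover, under the hypothesis of Theorem~\ref{thm:main} there is a constant $D$, independent of $m$, that bounds the degree of every such covering avoiding $\sE$.
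\end{lemma}

\begin{proof}
Suppose that a hole of $f^j(W')$ has label $1$ and misses $P$. Then it lifts homeomorphically to a hole of $W'$ with label $1$. This lift misses $P$ because $f(P)\subset P$, which is a contradiction.

Put $W_j=f^{m-j}(W')$. Let $z_j$ be the number of its holes with label $1$, so that $4\leq z_j\leq\#P$. Let $d_j$ be the degree of $W_j\to W_{j-1}$. The total ramification over the holes is $2d_j-2$. So over the holes with label $1$ there are at least $d_jz_{j-1}-2(2d_j-2)$ circles of degree one, that is,
\[z_j-4\geq d_j(z_{j-1}-4).\]
Consequently, if $z_j>4$, then $W'\to W_j$ has degree at most $\#P$. This finishes the proof if $z_0>4$. Otherwise let $j$ be the last index with $z_j=4$. Then $W_j\to W$ is a Latt\`es piece or the identity, the next step has degree at most $d$, and the remaining steps have total degree at most $\#P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}, assuming Theorems~\ref{thm:main} and~\ref{thm:decay}]
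Let $f^m\colon W'\to W$ be a Latt\`es piece of degree $k$.

(i) Consider a bicritical map of degree at least three over a holed sphere. If its critical values lie in one hole, every component of the preimage has degree one. Otherwise some boundary circle has degree at least three, which cannot happen within a Latt\`es piece. Applying this to each factor of $f^m$ gives $k=1$.

(ii) Suppose that $k>4$. Then each corner has a circle of degree two over it, and so meets $P_f$. Hence $\#P_f=4$, with one point in each corner. It follows that $W'=f^{-m}(W)$ and that all critical points of $f^m$ are simple. If this happens for arbitrarily large $m$, then $f$ has signature $(2,2,2,2)$. So $k$ is bounded.

(iii) Let $B$ be the hole containing $\infty$. The components of the preimage of $\CDach\setminus B$ are discs, so only one boundary circle of $W'$ lies over $\partial B$. Hence $k\leq2$.

(iv) By Lemma~\ref{lem:degree}, each of the four corners meets $P$. So no Latt\`es piece avoids the edges of the graph.
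\end{proof}

The next lemma is a form of \cite[Lemma 5.1]{WZ}, and extends an argument of \cite[Section 6]{Hlu}.

\begin{lemma}\label{lem:doubled}
Suppose that two lifts $e',e''$ of an arc $e$ under $f$ are isotopic to $e$. If $\gamma'$ is a pullback of $\gamma$ under $f$, then $i(\gamma',e)\leq i(\gamma,e)$. The inequality is strict if $i(\gamma,e)>d$.
\end{lemma}

\begin{proof}
Let $\gamma$ meet $e$ minimally, in $k$ points. Each of $e'$ and $e''$ meets $f^{-1}(\gamma)$ in $k$ points, so $i(\gamma',e)\leq k$. Suppose that equality holds. The arcs $e'$ and $e''$ bound a disc without marked points in its interior, and $\gamma'$ must cross this disc in $k$ parallel subarcs. Each subarc joins two preimages of the same point of $e$, so it covers all of $\gamma$. Hence $k\leq d$.
\end{proof}

\section{An example with growing curves}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. Let $S^2$ be the quotient of $\R^2$ by the maps $z\mapsto\pm z+w$ with $w\in\Z^2$. Mark the points
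\[u=(0,0),\quad v=(0,\tfrac14),\quad w_1=(\tfrac12,0),\quad w_2=(0,\tfrac12),\quad w_3=(\tfrac12,\tfrac12).\]
For $N\in\Z$, let $e_N$ be the arc from $u$ to $v$ given by the segment from $(0,0)$ to $(N,\frac14)$. Let $\alpha$ and $\beta$ be the horizontal curves at heights $\frac18$ and $\frac38$. We use three maps.
\begin{itemize}
\item Let $L(x,y)=(3x,\phi(y))$, where $\phi$ is an odd homeomorphism of $\R$ that is the identity on $[0,\frac14]$ and satisfies $\phi(y+1)=\phi(y)+2$. This map has degree $6$, and $e_N$ is a lift of $e_{3N}$.
\item Let $T$ be the Dehn twist about $\alpha$ with $T(e_N)=e_{N+1}$.
\item Let $G$ be obtained from the identity by blowing up $e_0$ twice \cite{PT}. It is a triple cover branched at $u$ and $v$ that fixes all marked points. Every curve disjoint from $e_0$ is a pullback of itself under $G$, and $G\circ T$ is isotopic to $T^3\circ G$.
\end{itemize}
The map $f=L\circ T\circ G$ has degree $18$, and its postcritical set consists of the five marked points.

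\begin{proof}[Proof of Theorem~\ref{thm:example}]
Under $G$, the arc $e_{-1}$ has two lifts isotopic to $e_0$ and one isotopic to $e_{-1}$. To see this, view $G$ as tripling the angle on the cylinder $S^2\setminus\{u,v\}$. The three lifts each turn by a third of a circle, and exactly one of them passes between $w_1$ and $\{w_2,w_3\}$. Hence the lifts of $e_0$ under $f$ include two copies of $e_0$ and one of $e_{-1}$.

By \cite[Theorem 3.2]{PT}, an irreducible Thurston obstruction is disjoint from any arc that has two lifts isotopic to itself. So such an obstruction misses $e_0$, and therefore also $e_{-1}$. The Jordan curve $e_0\cup e_{-1}$ separates $w_1$ from $\{w_2,w_3\}$, and the only curve disjoint from it is $\beta$. Since $\lambda_1(\beta,\beta)=2/3$, there is no obstruction. By Thurston's theorem \cite{DH}, we may take $f$ to be rational.

For coprime integers $a,b$, let $\gamma(N;a,b)$ be the curve disjoint from $e_N$ that becomes a line of direction $(a,b)$ when $v$ is forgotten. Then $T\gamma(N;a,b)=\gamma(N+1;a+2b,b)$. Suppose that $b$ is a power of $3$ and that $3\nmid a$. Pulling back successively by $L$, $T$, and $G$ takes $\gamma(9N+3;a,b)$ to
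\[\gamma(3N+1;2a,3b),\qquad\gamma(3N;2a-6b,3b),\qquad\gamma\bigl(N;2a-(12N+6)b,3b\bigr).\]
The last curve satisfies the same arithmetic conditions.

Fix $m$, put $N_m=0$, and define $N_j=9N_{j+1}+3$ for $0\leq j<m$. For $a\equiv1\pmod 6$, the curve $\gamma=\gamma(N_0;a,1)$ has a pullback $\gamma'=\gamma(0;a',3^m)$ under $f^m$, where $a'-2^ma$ does not depend on $a$. The curve $\gamma$ arises from $\gamma(N_0;1,1)$ by $(a-1)/2$ twists about $\beta$. So $\ell(\gamma)\leq Ca$ for large $a$, by \eqref{eq:tw-upper}. Intersecting with a vertical curve gives $\ell(\gamma')\geq|a'|/C$. Letting $a\to\infty$ proves the first assertion.

Finally, the arc $e_0$ is doubled. Suppose that a Latt\`es piece $f^m\colon W'\to W$ avoids it. Up to isotopy, $f^{m-1}(W')$ lies on one side of $e_0\cup e_{-1}$, so at most three of its holes meet $P$. This contradicts Lemma~\ref{lem:degree}. Hence Theorem~\ref{thm:main} applies.
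\end{proof}

\section{Long curves and their terminal twists}\label{sec:long}

For the rest of the article we assume the hypothesis of Theorem~\ref{thm:main}. It excludes the signature $(2,2,2,2)$. Indeed, such a map has Latt\`es pieces of degree $d^m$, and it has no doubled arcs because it has no periodic critical points.

If an iterate of $f$ has a finite global curve attractor, then so does $f$. Hence we may assume that the arcs of $\sE$ are doubled by $f$ itself. Put
\[\cS=\{\gamma: i(\gamma,e)\leq d\text{ for all }e\in\sE\}.\]
By Lemma~\ref{lem:doubled}, the set $\cS$ is closed under pullback, and all sufficiently deep pullbacks of a given curve belong to it.

To avoid repeated passage to subsequences, we fix a non-principal ultrafilter $\omega$ on a countable set. In this section curves and numbers are families indexed by that set, while $m$ is a fixed integer. Limits are taken along $\omega$, and statements are meant to hold on a set belonging to $\omega$. We write $a\lesssim b$ if $a/b$ is bounded, $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\ll b$ if $a/b\to0$. These bounds may depend on the families and on $m$, whereas $C$ may not. A curve $\gamma$ is \emph{long} if $\ell(\gamma)\to\infty$.

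\begin{definition*}
For a long curve $\gamma$, let $\cV(\gamma)$ be the set of curves $\delta$ such that $i(\delta,\gamma)$ is bounded and $\ell(\delta)\ll\ell(\gamma)$. A curve $\delta\in\cV(\gamma)$ is \emph{terminal} for $\gamma$ if
\[|\tau_\delta(\gamma)|\,\ell(\delta)\asymp\ell(\gamma).\]
The set of terminal curves is denoted by $\cD(\gamma)$.
\end{definition*}

\begin{lemma}\label{lem:disjoint}
No curve of $\cV(\gamma)$ crosses a curve of $\cD(\gamma)$. In particular, $\cD(\gamma)$ is a multicurve. If $\gamma\in\cS$, its terminal curves are disjoint from the arcs of $\sE$.
\end{lemma}

\begin{proof}
Suppose that $\eta\in\cV(\gamma)$ crosses $\delta\in\cD(\gamma)$. By \ref{T3}, $\tw_\delta(\eta,\gamma)$ is bounded, so $\tau_\delta(\eta)=\tau_\delta(\gamma)+O(1)$ by \ref{T1}. Now \eqref{eq:tw-lower} gives $\ell(\eta)\gtrsim\ell(\gamma)$, a contradiction. For the last assertion, note that the boundary of a neighborhood of $e\in\sE$ belongs to $\cV(\gamma)$.
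\end{proof}

Let $\gamma^\circ=T^{-N}\gamma$, where $N_\delta=\tau_\delta(\gamma)$ for $\delta\in\cD(\gamma)$. We say that $\gamma$ is \emph{twisted} if $\ell(\gamma^\circ)\ll\ell(\gamma)$. A twisted curve has at least one terminal curve.

\subsection{Curves without terminal twists}
The following proposition is the analytic core of the proof.

\begin{prop}\label{prop:untwisted}
Let $\gamma\in\cS$ be long, with $\cD(\gamma)=\emptyset$. Then every pullback $\gamma'$ of $\gamma$ under $f^m$ satisfies
\[\lim n_m(\gamma,\gamma')\,\ell(\gamma')/\ell(\gamma)\leq Ce^{-cm}.\]
\end{prop}

\begin{proof}
We may assume that $\ell(\gamma')\asymp\ell(\gamma)$. Put $F=f^m$ and $t_*=\log\ell(\gamma)$. Let $q_0=(dx+i\,dy)^2$ be the Strebel differential of $\gamma$ on $\star$. The metric $e^{-2t}dx^2+e^{2t}dy^2$ defines a point $X_t$ at distance $t$ from $\star$. Let $q_t$ be the Strebel differential of $\gamma$ on $X_t$; its circumference is $e^{t_*-t}$.

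The pullback $g_t$ of this metric under $F$ represents $Y_t=\sigma^mX_t$. Its area form $dA$ does not depend on $t$ and has total mass $d^m$. Let $q_t'$ be the Strebel differential of $\gamma'$ on $Y_t$. Write its metric as $h_t^2g_t$, so that $\int h_t^2\,dA=1$. Let $\vartheta_t$ be the angle between the trajectories of $q_t'$ and those of $F^*q_t$. Finally, put
\[r(t)=\ell_{Y_t}(\gamma')/\ell_{X_t}(\gamma)\leq d^{m/2}.\]

Every closed curve homotopic to $\gamma'$ has $q_s'$-length at least $\ell_{Y_s}(\gamma')$. We integrate this inequality first over the lifts of the trajectories of $q_s$ that are isotopic to $\gamma'$, and then over the trajectories of $q_t'$ for $t>s$. This gives
\begin{align}
n_m(\gamma,\gamma')\,r(s)&\leq\int h_s\,dA,\label{eq:LA1}\\
r(s)/r(t)&\leq\int h_sh_t\bigl(\cos^2\vartheta_t+e^{-4(t-s)}\sin^2\vartheta_t\bigr)^{1/2}\,dA.\label{eq:LA2}
\end{align}
By \eqref{eq:front}, we have $\ell(\gamma')/\ell(\gamma)\leq Ce^{-cm}r(t)$ for $t\geq cm$. In view of \eqref{eq:LA1}, it suffices to find $t_0\to\infty$ with $\lim\int h_{t_0}\,dA\leq C$.

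By \eqref{eq:LA2}, the function $r$ is non-decreasing. So the numbers $\lim r(t_*-k)$ decrease, as the integer $k$ tends to infinity, to some $r_\infty\geq\lim r(0)>0$. A diagonal argument gives $t_0$ with $t_0\to\infty$, $t_*-t_0\to\infty$, and $r(t_0-1)\to r_\infty$. Call a time $t$ \emph{late} if $t\geq t_0$ and $t_*-t\to\infty$. For late $t$, both $r(t)$ and $r(t-1)$ tend to $r_\infty$. Apply \eqref{eq:LA2} with $s=t_0$ and with $s=t-1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:aligned}
\int(h_t-h_{t_0})^2\,dA\to0\quad\text{and}\quad\int h_t^2\sin^2\vartheta_t\,dA\to0\qquad\text{for late }t.
\end{equation}

Suppose that, in suitable M\"obius coordinates on $X_t$, the differential $q_t$ converges off a finite set to a differential $\psi\neq0$. Then $\psi$ is integrable. Let $Z$ be the set of limits of the marked points and of the zeros of $q_t$. A \emph{core at time $t$} is the complement of small round discs of fixed radius about the points of $Z$.

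\begin{claim1}
For each $\varepsilon>0$, finitely many cores at late times cover all of the sphere except for a set of $q_0$-area at most $\varepsilon$.
\end{claim1}

The zeros and marked points of $q_{t_0}$ form clusters at finitely many scales. These scales are separated by annuli of large modulus, on each of which $q_{t_0}$ is close to a multiple of $z^k\,dz^2$. If $k\neq-2$, the area of the annulus is concentrated near one end. If $k=-2$, the annulus is a flat cylinder up to a set of small area. Thus, up to arbitrarily small area, the sphere is covered by finitely many cores at time $t_0$ and finitely many flat cylinders whose moduli tend to infinity; compare \cite{HSS}.

Consider such a cylinder, with area $a\asymp1$ and central curve $\delta$. It is a flat cylinder for every $q_t$. If $\delta$ has horizontal and vertical variations $\xi$ and $\eta$ with respect to $q_0$, then $\eta=i(\delta,\gamma)e^{-t_*}$, and the modulus at time $t$ is
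\[a/(e^{-2t}\xi^2+e^{2t}\eta^2).\]
We have $\eta\neq0$, since otherwise $\delta=\gamma$ and the modulus at time $t_0$ tends to zero.

Suppose that $i(\delta,\gamma)$ is bounded. Since $\xi\ll e^{t_0}\ll\ell(\gamma)$, we get $\delta\in\cV(\gamma)$. The trajectories of $q_0$ cross the cylinder in segments of length $a\ell(\gamma)/i(\delta,\gamma)$, so they wind around it $\asymp\ell(\gamma)/\ell(\delta)$ times. The flat geodesic of $\mu_\delta$ has bounded length, so it winds a bounded number of times. Flat geodesics form no bigons, and hence $|\tau_\delta(\gamma)|\gtrsim\ell(\gamma)/\ell(\delta)$. Together with \eqref{eq:tw-lower}, this makes $\delta$ terminal, contrary to our assumption.

So $i(\delta,\gamma)\to\infty$. The modulus equals $1$ at some time $t>t_0$. This time is late, because $e^t\eta\leq1$. Normalize the conformal embedding of the cylinder in $X_t$ by a M\"obius map so that it converges to a univalent map. In this coordinate $q_t$ has a non-zero limit, and a core at time $t$ covers the cylinder up to arbitrarily small area. This proves Claim~1.

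\begin{claim2}
Let $W$ be a core at a late time $t$. There is a union $W^*$ of components of $F^{-1}(W)$, of total degree at most $D\cdot\#P$, such that the integral of $h_t^2$ over $F^{-1}(W)\setminus W^*$ tends to zero.
\end{claim2}

First, $W$ avoids $\sE$. Indeed, the flat geodesic of $e\in\sE$ has bounded horizontal variation and vertical variation at most $de^{-t_*}$ with respect to $q_0$. So its $q_t$-length tends to zero, and it stays in one hole.

Let $W'$ be a component of $F^{-1}(W)$. Choose a M\"obius coordinate on $Y_t$ by normalizing an inverse branch of $F$ with values in $W'$. By Koebe's theorem, $F$ converges off a finite set to a non-constant rational map $R$. The critical values of $F$ tend to $Z$. Hence the convergence is locally uniform off $R^{-1}(Z)$, and $W'$ converges to $R^{-1}(W)$. In this coordinate $q_t'$ converges, away from the limits of the marked points, to an integrable differential $\psi'$. If $\psi'=0$, the integral of $h_t^2$ over $W'$ tends to zero.

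Let $W^*$ be the union of the components with $\psi'\neq0$. For such a component, \eqref{eq:aligned} shows that the meromorphic function $\psi'/R^*\psi$ is positive almost everywhere on $R^{-1}(W)$. It is therefore constant. Label the hole of $W$ about $z\in Z$ by $2+\operatorname{ord}_z\psi$. The holes of $W'$ with lifted label $1$ contain poles of $\psi'$, and so they contain marked points. Thus $W'$ is admissible, and its degree is at most $D$ by Lemma~\ref{lem:degree}. Each such $W'$ separates $P$ into at least four parts, so there are at most $\#P$ of them. This proves Claim~2.

Now take cores $W_1,\dots,W_k$ as in Claim~1, and put
\[E=\bigcup_{j=1}^k\bigl(W_j^*\setminus F^{-1}(W_1\cup\dots\cup W_{j-1})\bigr).\]
The area of $E$ is at most $D\cdot\#P$. By Claim~2 and \eqref{eq:aligned}, the complement of $E$ is the union of a set of area at most $d^m\varepsilon$ and a set on which the integral of $h_{t_0}^2$ tends to zero. The Cauchy--Schwarz inequality gives
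\[\lim\int h_{t_0}\,dA\leq\sqrt{D\cdot\#P}+\sqrt{d^m\varepsilon}.\]
Since $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Pullbacks of terminal twists}

\begin{prop}\label{prop:transfer}
Let $\gamma\in\cS$ be long, and let $\gamma'$ be a pullback of $\gamma$ under $f^m$ with $\ell(\gamma')\asymp\ell(\gamma)$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item We have $\lim n_m(\gamma,\gamma')\,\ell((\gamma')^\circ)/\ell(\gamma)\leq Ce^{-cm}$.
\item If $\gamma$ is twisted, then every $\delta'\in\cD(\gamma')$ satisfies
\[|\tau_{\delta'}(\gamma')|\leq(1+o(1))\sum_{\delta\in\cD(\gamma)}\lambda_m(\delta,\delta')\,|\tau_\delta(\gamma)|.\]
Every term of the sum is $\lesssim|\tau_{\delta'}(\gamma')|$. In particular, $\delta'$ is a pullback of some $\delta\in\cD(\gamma)$ with $|\tau_\delta(\gamma)|\asymp|\tau_{\delta'}(\gamma')|$ and $\ell(\delta)\asymp\ell(\delta')$.
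\end{enumerate}
\end{prop}

\begin{proof}
For $\delta\in\cD(\gamma)$, let $N_\delta$ be a multiple of $(d^m)!$ nearest to $\tau_\delta(\gamma)$. Put $\beta=T^{-N}\gamma$. Then $\beta\in\cS$ by Lemma~\ref{lem:disjoint}, and $\ell(\beta)\leq C\ell(\gamma)$ by \eqref{eq:tw-lower} and \eqref{eq:tw-upper}. If $\gamma$ is twisted, then $\ell(\beta)\ll\ell(\gamma)$.

If $\ell(\beta)\asymp\ell(\gamma)$, then $\cD(\beta)=\emptyset$. Indeed, in this case $\cD(\gamma)\subset\cV(\beta)$, so a curve $\eta\in\cD(\beta)$ crosses no curve of $\cD(\gamma)$. It does not belong to $\cD(\gamma)$, because $\beta$ has bounded twisting about those curves. But then $\beta$ and $\gamma$ have the same intersection number with $\eta$ and, by \ref{T2}, the same twisting about $\eta$ up to $O(1)$. So $\eta\in\cD(\gamma)$, a contradiction.

By \eqref{eq:lift}, we have $\gamma'=T^M\beta'$ for a pullback $\beta'$ of $\beta$ with $n_m(\beta,\beta')=n_m(\gamma,\gamma')$. Either $\ell(\beta)\ll\ell(\gamma)$ or Proposition~\ref{prop:untwisted} applies to $\beta$. In both cases,
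\begin{equation}\label{eq:remainder}
\lim n_m(\gamma,\gamma')\,\ell(\beta')/\ell(\gamma)\leq Ce^{-cm}.
\end{equation}

The pullbacks of the curves of $\cD(\gamma)$ belong to $\cV(\gamma')$. By Lemma~\ref{lem:disjoint}, they form a multicurve $\Delta'$ together with $\cD(\gamma')$. For $\delta'\in\Delta'$, apply \ref{T2} and then \eqref{eq:tw-lower} to $\beta'$. This gives
\begin{equation}\label{eq:compare}
|\tau_{\delta'}(\gamma')-M_{\delta'}|\,\ell(\delta')\,i(\delta',\gamma')\leq C\ell(\beta')+o(\ell(\gamma)).
\end{equation}
If $\delta'\in\Delta'$ is not terminal, then $|\tau_{\delta'}(\gamma')|\,\ell(\delta')\ll\ell(\gamma)$. So \eqref{eq:compare} and \eqref{eq:tw-upper} yield
\[\ell((\gamma')^\circ)\leq C\ell(\beta')+o(\ell(\gamma)),\]
and (i) follows from \eqref{eq:remainder}.

If $\gamma$ is twisted, then $\ell(\beta')\ll\ell(\gamma)$. So \eqref{eq:compare} shows that $M_{\delta'}/\tau_{\delta'}(\gamma')\to1$ for terminal $\delta'$, which gives the inequality in (ii). Finally, if $\delta'$ is a pullback of $\delta$, then $\ell(\delta')\lesssim\ell(\delta)$, and so $|\tau_\delta(\gamma)|\lesssim|\tau_{\delta'}(\gamma')|$.
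\end{proof}

\section{The global curve attractor problem}\label{sec:attractor}

The twisting about a terminal curve may well grow under pullback. We show that this growth is more than compensated by the decay of the twisting one level further down.

\subsection{Pairs of multicurves}
Let $A$ and $B$ be multicurves with positive weights $(a_\alpha)$ and $(b_\beta)$. Put
\[\rho(A,B)=\max\Bigl\{\sum x_\alpha y_\beta\,i(\alpha,\beta):\ \sum x_\alpha^2/a_\alpha\leq1,\ \sum y_\beta^2/b_\beta\leq1\Bigr\}.\]
This is the operator norm of the matrix with entries $\sqrt{a_\alpha b_\beta}\,i(\alpha,\beta)$. The next lemma concerns individual multicurves, not families.

\begin{lemma}\label{lem:pair}
Let $A,B,A',B'$ be weighted multicurves, with $A$ and $B$ disjoint from the arcs of $\sE$. Suppose that
\[a'_{\alpha'}\leq\sum_{\alpha\in A}\lambda_m(\alpha,\alpha')a_\alpha\quad\text{and}\quad b'_{\beta'}\leq\sum_{\beta\in B}\lambda_m(\beta,\beta')b_\beta\]
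for all $\alpha'\in A'$ and $\beta'\in B'$. Then $\rho(A',B')\leq\rho(A,B)$. If the two numbers are equal and positive, then some $\beta'\in B'$ satisfies $n_m(\beta,\beta')\leq D$ for all $\beta\in B$.
\end{lemma}

\begin{proof}
Represent all curves of $A\cup B$ by hyperbolic geodesics, and let $\Gamma$ be their union. Give each component of $f^{-m}(\alpha)$ of degree $k$ the weight $a_\alpha/k$, and do likewise for $B$. Define $\tilde\rho$ for these lifts by the same formula as $\rho$, using actual numbers of crossings.

On each component of $\Gamma$ that has a crossing, the Perron--Frobenius theorem gives a positive solution of
\[a_\alpha\sum_\beta i(\alpha,\beta)y_\beta=sx_\alpha,\qquad b_\beta\sum_\alpha i(\alpha,\beta)x_\alpha=sy_\beta.\]
The number $\rho(A,B)$ is the largest of the eigenvalues $s$. A lift of $\alpha$ of degree $k$ crosses $f^{-m}(\beta)$ exactly $k\,i(\alpha,\beta)$ times. So these solutions pull back to positive solutions of the corresponding equations upstairs, and $\tilde\rho=\rho(A,B)$. Moreover, if $\tilde\rho>0$, the support of a non-negative maximizer upstairs is a union of components of $f^{-m}(\Gamma)$.

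Take a non-negative maximizer $(x',y')$ for $(A',B')$. Distribute each $x'_{\alpha'}$ among the lifts of $A$ isotopic to $\alpha'$, in proportion to their weights, and do the same with $y'$. Give all other lifts the value zero. The resulting vector satisfies the constraints upstairs. Its value is at least $\rho(A',B')$, because numbers of crossings dominate intersection numbers. This proves the inequality.

If equality holds, this vector is a maximizer. So its support contains a component $\Gamma'$ of $f^{-m}(\Gamma)$ that has a crossing and whose curves meet pairwise minimally relative to $P$. Let $W$ be a thin neighborhood of $f^m(\Gamma')$, and let $W'\supset\Gamma'$ be the corresponding component of $f^{-m}(W)$. Then $W$ avoids $\sE$.

Label each hole of $W$ by half the number of sides of the corresponding face. By Euler's formula this is a labeling. The holes of $W'$ with label $1$ are bigons, so they meet $P$ by minimality. By Lemma~\ref{lem:degree}, the degree of $W'\to W$ is at most $D$. Now take two crossing curves in $\Gamma'$, representing $\alpha'\in A'$ and $\beta'\in B'$. Every lift of $B$ isotopic to $\beta'$ crosses the first curve, and so lies in $\Gamma'$. Hence $n_m(\beta,\beta')\leq D$.
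\end{proof}

\subsection{The growth rate of long curves}
Let $\Lambda_m$ be the upper limit of $\ell(\gamma')/\ell(\gamma)$ as $\ell(\gamma)\to\infty$, where $\gamma\in\cS$ and $\gamma'$ is a pullback of $\gamma$ under $f^m$. Put $\Lambda_m=0$ if there are only finitely many such pairs. The sequence $\Lambda_m$ is submultiplicative, so
\[\chi=\lim_{m\to\infty}\tfrac1m\log\Lambda_m=\inf_m\tfrac1m\log\Lambda_m\]
exists in $[-\infty,\infty)$.

\begin{prop}\label{prop:negative}
We have $\chi<0$.
\end{prop}

\begin{proof}
Suppose that $\chi\geq0$. For each $k$, choose successive pullbacks $\gamma_{k,0},\dots,\gamma_{k,k}$ in $\cS$ with
\[\ell(\gamma_{k,k})\geq\tfrac12e^{\chi k}\ell(\gamma_{k,0}).\]
By taking $\gamma_{k,0}$ long enough, we can arrange that all these curves have length at least $k$.

Let $I=\{(k,j):0\leq j<k\}$, and let $S\colon I\to I$ shift $j$ cyclically. The map $S$ extends to a homeomorphism of the compact space $\Omega$ of ultrafilters on $I$. Let $\mathbb P$ be a weak$^*$ cluster point of the uniform measures on the rows of $I$. It is an $S$-invariant probability measure.

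Let $\gamma_0$ be the family $(k,j)\mapsto\gamma_{k,j}$, and put $\gamma_j=\gamma_0\circ S^j$ for $j\in\Z$. For almost every $\omega\in\Omega$, each $\gamma_j$ is long and $\gamma_{j+1}$ is a pullback of $\gamma_j$. Put
\[U_m(\omega)=\lim_\omega\ell(\gamma_0)/\ell(\gamma_{-m})\leq\Lambda_m.\]
The function $\log U_1$ is bounded above and continuous with values in $[-\infty,\infty)$. Truncating it from below shows that $\int\log U_1\,d\mathbb P\geq\chi$. Since $\log U_m$ is its $m$-th Birkhoff sum under $S^{-1}$, the ergodic theorem and the bound $U_m\leq\Lambda_m$ give
\begin{equation}\label{eq:birkhoff}
U_m=e^{\chi m+o(m)}\quad\text{almost everywhere.}
\end{equation}
In particular, all the curves $\gamma_j$ have comparable lengths.

All functions of $\omega$ used below are Borel. Indeed, by Lemma~\ref{lem:disjoint}, for each integer $K$ there is $K'$ such that, for any individual curve $\gamma$, the curves $\delta$ with
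\[i(\delta,\gamma)\leq K,\qquad|\tau_\delta(\gamma)|\,\ell(\delta)\geq\ell(\gamma)/K,\qquad\ell(\delta)\leq\ell(\gamma)/K'\]
form a multicurve. Listing its elements, for every $K$, gives countably many fixed families that represent all terminal curves for all $\omega$. The same applies to terminal curves of terminal curves.

We use two consequences of Poincar\'e recurrence. A finite Borel function cannot tend to infinity along the backward orbits of a set of positive measure. An integer-valued Borel function that is monotone along orbits is constant along almost every orbit. From now on $\omega$ is typical, and by invariance whatever we prove for $j=0$ holds for all $j$.

\begin{claim1}
The curve $\gamma_0$ is twisted. Each $\delta\in\cD(\gamma_0)$ is long and twisted. Moreover, there are $\delta_m\in\cD(\gamma_{-m})$ with $\ell(\delta_m)\asymp\ell(\delta)$ and $\lambda_m(\delta_m,\delta)\to\infty$ as $m\to\infty$.
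\end{claim1}

By Proposition~\ref{prop:transfer}(i), we have $\lim\ell(\gamma_0^\circ)/\ell(\gamma_0)\leq Ce^{-cm}/U_m$ for every $m$. So $\gamma_0$ is twisted, by \eqref{eq:birkhoff}.

Let $\delta_m\in\cD(\gamma_{-m})$ give the largest term in the sum of Proposition~\ref{prop:transfer}(ii) for $\delta$. Write $\lambda=\lambda_m(\delta_m,\delta)$ and $V_m=\lim\ell(\delta)/\ell(\delta_m)$. By \eqref{eq:tw-lower}, we have $|\tau_{\delta_m}(\gamma_{-m})|\,\ell(\delta_m)\leq C\ell(\gamma_{-m})$. Hence
\[\lambda V_m\geq\kappa U_m\geq e^{-o(m)},\]
with $\kappa>0$ independent of $m$. On the other hand, $\lambda V_m^2\leq Ce^{-2cm}$ by \eqref{eq:product}. Therefore $V_m$ is positive, and $V_m\to0$ and $\lambda\to\infty$ as $m\to\infty$.

Suppose that $\ell(\delta)$ is bounded. Then each $\lim\ell(\delta_m)$ is finite, and these numbers tend to infinity with $m$. This contradicts recurrence for the function that records the largest finite limit length of a terminal curve. So $\delta$ is long. Since $\delta_m\in\cS$ by Lemma~\ref{lem:disjoint}, Proposition~\ref{prop:transfer}(i) gives
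\[\lim\ell(\delta^\circ)/\ell(\delta)\leq Ce^{-cm}/(\lambda V_m).\]
The right-hand side tends to zero with $m$. This proves Claim~1.

We next define weighted multicurves $B_j$ and $A_j$. Call the class of a positive family under $\asymp$ its \emph{order}; orders are totally ordered. By Proposition~\ref{prop:transfer}(ii), the set of orders of the numbers $|\tau_\delta(\gamma_j)|$, $\delta\in\cD(\gamma_j)$, can only shrink as $j$ increases. By recurrence, applied to its cardinality, this set does not depend on $j$. Let $B_j\subset\cD(\gamma_j)$ consist of the curves whose twisting has the largest order, with weights $b_\delta=|\tau_\delta(\gamma_j)|$. The curves in all the sets $B_j$ have comparable lengths.

Let $\delta,\tilde\delta\in B_j$ and $\alpha\in\cD(\delta)$. If $\alpha$ crosses $\tilde\delta$, then $\tau_\alpha(\tilde\delta)=\tau_\alpha(\delta)+O(1)$ by \ref{T1} and \ref{T3}, and so $i(\alpha,\tilde\delta)$ is bounded by \eqref{eq:tw-lower}. In any case $\alpha\in\cV(\tilde\delta)$. By Lemma~\ref{lem:disjoint}, the union of the sets $\cD(\delta)$, $\delta\in B_j$, is therefore a multicurve. It is non-empty by Claim~1, and its weights $a_\alpha=|\tau_\alpha(\delta)|$ are well defined up to $O(1)$.

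Each curve of $B_{j+m}$ is a pullback of a curve of $B_j$, and Proposition~\ref{prop:transfer}(ii) applies to this pair of curves. So, as before, the set of orders of the weights $a_\alpha$ does not depend on $j$. Let $A_j$ consist of the curves $\alpha$ whose weight has the largest order.

Divide all the weights $a_\alpha$ by one fixed family of the same order, do the same for the weights $b_\delta$, and pass to the limit. This produces positive real weights. By Proposition~\ref{prop:transfer}(ii), they satisfy the hypotheses of Lemma~\ref{lem:pair} for $(A_j,B_j)$ and $(A_{j+m},B_{j+m})$. Here we apply the lemma at an index where the finitely many relevant values of $i$, $\lambda_m$, and $n_m$ equal their limits. Hence the positive numbers $\rho_j=\rho(A_j,B_j)$ are non-increasing in $j$. Their ratios do not depend on the normalization.

\begin{claim2}
The sequence $\rho_j$ is constant.
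\end{claim2}

Let $\alpha\in A_j$ be terminal for $\delta\in B_j$. Before normalization,
\[\rho(A_j,B_j)^2\asymp a_\alpha b_\delta\asymp\frac{\ell(\delta)}{\ell(\alpha)}\cdot\frac{\ell(\gamma_j)}{\ell(\delta)}=\frac{\ell(\gamma_j)}{\ell(\alpha)}.\]
The limit ratio of the two ends lies between $K(S^j\omega)^{-1}$ and $K(S^j\omega)$ for all $\alpha\in A_j$, where $K$ is a finite Borel function. Fix $\alpha\in A_0$. It is a pullback under $f^m$ of some $\alpha_m\in A_{-m}$, and so
\[\frac{U_m}{K(\omega)K(S^{-m}\omega)}\Bigl(\frac{\rho_{-m}}{\rho_0}\Bigr)^2\leq\lim\frac{\ell(\alpha)}{\ell(\alpha_m)}.\]

If $\alpha$ is long, the right-hand side is at most $\Lambda_m$, since $\alpha_m\in\cS$. Otherwise it is bounded independently of $m$. As $\chi\geq0$, in both cases it is at most $e^{\chi m+o(m)}$. By \eqref{eq:birkhoff} and recurrence,
\[\liminf_{m\to\infty}\tfrac1m\log(\rho_{-m}/\rho_0)=0\quad\text{almost everywhere.}\]
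These expressions are the Birkhoff averages of the non-negative function $\log(\rho_{-1}/\rho_0)$. So this function vanishes almost everywhere, which proves Claim~2.

By Claim~2 and Lemma~\ref{lem:pair}, for every $m$ there is $\delta\in B_0$ with $n_m(\tilde\delta,\delta)\leq D$ for all $\tilde\delta\in B_{-m}$. But the curves $\delta_m$ from Claim~1 belong to $B_{-m}$, and
\[n_m(\delta_m,\delta)\geq\lambda_m(\delta_m,\delta)\to\infty\]
for each of the finitely many $\delta\in B_0$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:decay}]
By Proposition~\ref{prop:negative}, there is $k$ with $\Lambda_k<1/2$. So $\ell(\gamma')\leq\frac12\ell(\gamma)+C$ whenever $\gamma\in\cS$ and $\gamma'$ is a pullback of $\gamma$ under $f^k$. Iterating, we obtain
\[\ell(\gamma')\leq C\,2^{-m/k}\ell(\gamma)+C\]
for every $\gamma\in\cS$ and every pullback $\gamma'$ of $\gamma$ under $f^m$. If $\sE=\emptyset$, then $\cS$ contains all curves, and this is Theorem~\ref{thm:decay}.

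In general, all sufficiently deep pullbacks of a given curve lie in $\cS$. Hence all sufficiently deep pullbacks have length at most $C+1$. Only finitely many curves satisfy this bound, which proves Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{BLMW}

\bibitem[BDP]{BDP} L.~Bartholdi, D.~Dudko, and K.~M. Pilgrim, \emph{Correspondences on Riemann surfaces and non-uniform hyperbolicity}, arXiv:2407.15548.

\bibitem[BLMW]{BLMW} J.~Belk, J.~Lanier, D.~Margalit, and R.~R. Winarski, \emph{Recognizing topological polynomials by lifting trees}, Duke Math. J. 171 (2022).

\bibitem[BHI]{BHI} M.~Bonk, M.~Hlushchanka, and A.~Iseli, \emph{Eliminating Thurston obstructions and controlling dynamics on curves}, Ergodic Theory Dynam. Systems 44 (2024), 2454--2532.

\bibitem[BHL]{BHL} M.~Bonk, M.~Hlushchanka, and R.~Lodge, \emph{Thurston's pullback map, invariant covers, and the global dynamics on curves}, Proc. Amer. Math. Soc. Ser. B 12 (2025), 241--253.

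\bibitem[BCT]{BCT} X.~Buff, G.~Cui, and L.~Tan, \emph{Teichm\"uller spaces and holomorphic dynamics}, Handbook of Teichm\"uller theory, Vol.~IV, Eur. Math. Soc., 2014.

\bibitem[DH]{DH} A.~Douady and J.~H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993), 263--297.

\bibitem[DLR]{DLR} M.~Duchin, C.~J. Leininger, and K.~Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. 182 (2010), 231--277.

\bibitem[Hlu]{Hlu} M.~Hlushchanka, \emph{Tischler graphs of critically fixed rational maps and their applications}, arXiv:1904.04759.

\bibitem[HSS]{HSS} J.~Hubbard, D.~Schleicher, and M.~Shishikura, \emph{Exponential Thurston maps and limits of quadratic differentials}, J. Amer. Math. Soc. 22 (2009), 77--117.

\bibitem[KP]{KP} J.~Kahn and I.~Park, \emph{Puncture-forgetting maps for measured foliations and applications in Teichm\"uller space and complex dynamics}, arXiv:2607.27552.

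\bibitem[Ker]{Ker} S.~P. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980), 23--41.

\bibitem[KPS]{KPS} S.~Koch, K.~M. Pilgrim, and N.~Selinger, \emph{Pullback invariants of Thurston maps}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[MM]{MM} H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem[Pil]{Pil} K.~M. Pilgrim, \emph{On the pullback relation on curves induced by a Thurston map}, arXiv:2102.12402.

\bibitem[PT]{PT} K.~M. Pilgrim and L.~Tan, \emph{Combining rational maps and controlling obstructions}, Ergodic Theory Dynam. Systems 18 (1998), 221--245.

\bibitem[Smi]{Smi} Z.~Smith, \emph{Curve attractors for marked rational maps}, arXiv:2401.16636.

\bibitem[Str]{Str} K.~Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem[WZ]{WZ} S.~Wang and G.~Zhang, \emph{Polynomial curve systems are exponentially decaying}, arXiv:2601.04871.

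\bibitem[Wu]{Wu} P.~Wu, \emph{On the global curve attractor for polynomial gluing}, arXiv:2605.00633.

\end{thebibliography}

\end{document}
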